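\documentclass[letterpaper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assm}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\X}{\mathbf{X}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\Dh}{\widehat{\mathbf{D}}}
\newcommand{\ah}{\widehat{\alpha}}
\newcommand{\tauh}{\widehat{\tau}}
\newcommand{\fh}{\widehat{f}}
\newcommand{\Lh}{\widehat{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\nn}[1]{\Vert #1\Vert_n}
\newcommand{\ip}[2]{\langle #1,#2\rangle_n}

\begin{document}

\title[A Short Proof for the Lasso with a Change-Point]{A Short Proof of the Oracle Inequalities for the Lasso with a Possible Change-Point}
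\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the main theorem of Lee, Seo and Shin on the Lasso for a high-dimensional regression whose coefficients change at an unknown threshold. The theorem bounds the prediction risk, the $\ell_1$ estimation loss, the number of selected covariates and, at a nearly $n^{-1}$ rate, the error in the threshold. The original proof improves the bounds for the coefficients and for the threshold in turn, and studies the fixed points of the resulting recursions. We bound a single loss in one pass, with one martingale inequality as the only probabilistic tool. Five side conditions on the sample size reduce to one. We also show by example that the theorem fails if either of two assumptions is taken as printed. We state these assumptions in the form in which the original proof uses them.
\\

\noindent\textsc{Key words.} Lasso, line-crossing inequality, oracle inequalities, super-consistency, threshold models.
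\end{abstract}

\maketitle

\section{Introduction}

For linear regression, the oracle inequalities for the Lasso of \citet{Tib96} follow in a few lines from a basic inequality and a restricted eigenvalue condition; see \citet{BRT09} and \citet[Chapter 6]{BvdG11}. In this paper, we show that little more is needed when the regression has an unknown change-point.

The model is
\begin{equation}\label{model}
Y_i=X_i'\beta_0+X_i'\delta_0 1\{Q_i<\tau_0\}+U_i,\qquad i=1,\ldots,n,
\end{equation}
with fixed $X_i\in\mathbb{R}^M$ and $Q_i\in\mathbb{R}$ and independent $N(0,\sigma^2)$ errors $U_i$. The dimension $M$ may exceed $n$, but $\alpha_0=(\beta_0',\delta_0')'$ has at most $s$ nonzero entries. \citet{LSS16}, henceforth LSS, estimate $(\alpha_0,\tau_0)$ jointly by $\ell_1$ penalized least squares. Their main result, Theorem 3, says that $\alpha_0$ is estimated at the usual Lasso rates and $\tau_0$ at the rate $s\log M/n$. It carries the super-consistency found by \citet{Chan93} over to high dimensions.

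Several papers have taken up the problem since. \citet{CCKR17} obtain sup-norm bounds for the same estimator. \citet{LB16} allow multiple change-points under a random design and locate them at the rate $(\log M/n)^{1/2}$. \citet{LLSS18} treat quantile regression, with extra logarithmic factors in the rates of their joint estimator. \citet{KJF19} reach the rate $s\log M/n$ with a two-step estimator and a sub-Gaussian random design. Closest to LSS are \citet{LY24}, who derive the same rates asymptotically for a modified criterion, under growth restrictions that imply the side conditions of LSS. We do not know of an earlier short proof of the finite-sample, fixed-design theorem.

The proof in LSS is a chaining argument. One lemma turns a bound on the threshold error into a bound on the coefficient error, and another goes back. Alternating them produces two nonlinear recursions. Five inequalities are assumed in order to place the fixed points of these recursions, and each round requires a new noise event.

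Two observations remove the iteration. First, the noise caused by a misplaced threshold is a Gaussian random walk, and with high probability it stays below one \emph{straight line} at all distances from $\tau_0$. Every term that the change-point adds to the basic inequality is then at most a small multiple of the threshold error, plus a term of the target order. Second, identifiability bounds the threshold error by the loss on the left side of that same inequality. The added terms can therefore be absorbed, and the linear-model argument finishes the proof. The basic inequality and the elementary estimates of the penalty weights and of a cross term are those of LSS, and we prove them again. The line-crossing bound is classical \citep{Ville39,HRMS20}.

The hypotheses need a comment. At two places the proof in LSS uses more than is printed in their assumptions: the restricted eigenvalue condition is used with the penalty weights included, and an identifiability condition stated for $s$-sparse vectors is applied to the estimator, which need not be $s$-sparse. No proof can avoid this, because the printed statement is false, and it remains false if only one of the two points is repaired (Proposition \ref{prop:ex}). We prove all four conclusions of the theorem, for the same estimator, tuning parameter and cone constant, from the inequalities that the original proof uses. The issue with identifiability is also addressed by \citet{LY24}, and our formulation of that condition is modeled on theirs.

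Section \ref{sec:est} recalls the estimator. Section \ref{sec:cons} gives a preliminary bound, Section \ref{sec:oracle} states the oracle inequalities, and Section \ref{sec:concl} concludes. Appendix \ref{app:disc} discusses the two assumptions just mentioned and is not used in the proofs. These are in Appendices \ref{app:cons}--\ref{app:case2}.

\subsection*{Notation}
For a vector $a$, we write $|a|_p$ for its $\ell_p$ norm, $J(a)$ for its support, $\cM(a)=|J(a)|$, and $a_J$ for $a$ with the entries outside $J$ set to zero. Put $J_0=J(\alpha_0)$. On $\mathbb{R}^n$, let $\ip{V}{W}=n^{-1}\sum_iV_iW_i$, with norm $\nn{\cdot}$. The matrix $\X(\tau)$ has rows $(X_i',X_i'1\{Q_i<\tau\})$ and columns $\X^{(j)}(\tau)$, $j\le 2M$. For $j\le M$, its columns $j$ and $M+j$ are also denoted by $X^{(j)}$ and $X^{(j)}(\tau)$. Let $\mathbf{y}=(Y_i)$, $U=(U_i)$, $f_{(\alpha,\tau)}=\X(\tau)\alpha$ and $f_0=f_{(\alpha_0,\tau_0)}$. Define
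\[
I_\tau=\{i:1\{Q_i<\tau\}\neq1\{Q_i<\tau_0\}\},\qquad g_\tau=f_{(\alpha_0,\tau)}-f_0 .
\]
The $i$-th entry of $g_\tau$ is $\operatorname{sign}(\tau-\tau_0)X_i'\delta_0$ for $i\in I_\tau$ and zero otherwise. We write $a\vee b=\max\{a,b\}$. Numbered items of LSS refer to the arXiv version dated 18 April 2014.

\section{Lasso Estimation}\label{sec:est}

Let $\D(\tau)$ be the diagonal matrix with entries $\nn{\X^{(j)}(\tau)}$. Given parameter spaces $\mathcal{A}\subset\mathbb{R}^{2M}$ and $\mathbb{T}=[t_0,t_1]$, the estimator is any
\begin{equation}\label{lasso}
(\ah,\tauh)\in\operatorname*{argmin}_{\alpha\in\mathcal{A},\,\tau\in\mathbb{T}}
\big\{\nn{\mathbf{y}-\X(\tau)\alpha}^2+\lambda|\D(\tau)\alpha|_1\big\}.
\end{equation}
As in LSS, we fix $\mu\in(0,1)$ and $A>2\sqrt2/\mu$, and take
\begin{equation}\label{lambda}
\lambda=A\sigma\Big(\frac{\log 3M}{nr_n}\Big)^{1/2},\qquad
r_n=\min_{j\le M}\frac{\nn{X^{(j)}(t_0)}^2}{\nn{X^{(j)}}^2}.
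\end{equation}
Write $\fh=f_{(\ah,\tauh)}$ and $\Dh=\D(\tauh)$. For $\tau\in\mathbb{T}$, the diagonal entries of $\D(\tau)$ lie between $X_{\min}=\min_j\nn{X^{(j)}(t_0)}$ and $X_{\max}=\max_j\nn{X^{(j)}}$. Let $\phi_{\max}$ be the maximum over $\mathbb{T}$ of the top eigenvalue of $\X(\tau)'\X(\tau)/n$.

In the bounds on $\cM(\ah)$, and only there, it is understood that a nonzero entry of $\ah$ can be moved slightly toward zero within $\mathcal{A}$. This is so when $\mathcal{A}$ is a cube centered at the origin. It is also so when the constraint is inactive, as LSS suppose in their Lemma 8.

All of our results come from bounding the loss
\[
L(\alpha,\tau)=\nn{f_{(\alpha,\tau)}-f_0}^2+(1-\mu)\lambda|\D(\tau)(\alpha-\alpha_0)|_1
\]
at the estimator. We write $\Lh=L(\ah,\tauh)$.

\section{Prediction Consistency of the Lasso Estimator}\label{sec:cons}

Our assumptions are numbered as in LSS. The first is unchanged.

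\begin{assm}\label{a1}
There are positive constants $C_1,C_2,C_3$ such that (i) $\alpha_0\in\mathcal{A}\subset[-C_1,C_1]^{2M}$, $\tau_0\in\mathbb{T}$ and $\min_iQ_i<t_0<t_1<\max_iQ_i$; (ii) $C_3\le X_{\min}\le X_{\max}\le C_2$; (iii) the $Q_i$ are distinct.
\end{assm}

Following LSS, we use (iii) to normalize $Q_i=i/n$. The next bound contains their Theorem 1. We need it only to place $\tauh$ in the region where the local assumptions apply.

\begin{thm}\label{thm1}
Let Assumption \ref{a1} hold and put $K_1^2=2C_1C_2(3+\mu)$. With probability at least $1-(3M)^{1-A^2\mu^2/8}$,
\begin{equation}\label{slow}
\Lh\le K_1^2\lambda\cM(\alpha_0).
\end{equation}
\end{thm}

\section{Oracle Inequalities}\label{sec:oracle}

Fix $s\ge\cM(\alpha_0)$. Faster rates require a condition on the design.

\begin{assm}[Uniform Restricted Eigenvalue $(c_0,\mathbb{S})$]\label{a2}
There is $\kappa>0$ such that
\[
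\kappa|\D(\tau)v_{J_0}|_2\le X_{\max}\nn{\X(\tau)v}
\]
for all $\tau\in\mathbb{S}$ and all $v$ with $|\D(\tau)v_{J_0^c}|_1\le c_0|\D(\tau)v_{J_0}|_1$.
\end{assm}

This is the inequality that LSS apply in the proofs of their Lemmas 9 and 12. It follows from their printed condition if that condition is imposed on the design with all columns rescaled to length $X_{\max}$. See also Lemma \ref{lem:suff}(i).

\subsection{Case I. No Threshold}\label{sec:case1}

We begin with the linear case, which is the model for our main argument.

\begin{thm}\label{thm2}
Let $\delta_0=0$, and let Assumptions \ref{a1} and \ref{a2} hold with $c_0=(1+\mu)/(1-\mu)$ and $\mathbb{S}=\mathbb{T}$. With probability at least $1-(3M)^{1-A^2\mu^2/8}$,
\[
\Lh\le\frac{4X_{\max}^2\lambda^2s}{\kappa^2},\qquad
\cM(\ah)\le\frac{16\phi_{\max}X_{\max}^2s}{(1-\mu)^2X_{\min}^2\kappa^2}.
\]
\end{thm}

\subsection{Case II. Fixed Threshold}\label{sec:case2}

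Now let $\delta_0\ne0$, and define
\begin{equation}\label{S}
\eta_*=\frac1n\vee\frac{K_1^2\lambda\cM(\alpha_0)}{c},\qquad
\mathbb{S}=\{\tau\in\mathbb{T}:|\tau-\tau_0|\le\eta_*\},
\end{equation}
where $c$ is the constant in the following assumption.

\begin{assm}[Identifiability]\label{a3}
There is $c>0$ such that $c|\tau-\tau_0|\le L(\alpha,\tau)$ for all $(\alpha,\tau)\in\mathcal{A}\times\mathbb{T}$ with $|\tau-\tau_0|>1/n$ and $L(\alpha,\tau)\le K_1^2\lambda\cM(\alpha_0)$.
\end{assm}

We use this only at $(\ah,\tauh)$. At that point LSS use the stronger inequality $c|\tauh-\tau_0|\le\nn{\fh-f_0}^2$, in their Lemmas 11 and 13. Their printed condition also implies Assumption \ref{a3} once its sparsity level is raised; see Lemma \ref{lem:suff}(ii).

\begin{assm}[Smoothness of Design]\label{a4}
There is $C>0$ such that $n^{-1}\sum_{i\in I_\tau}|X_i^{(j)}|^2\le C(|\tau-\tau_0|\vee n^{-1})$ for all $j\le M$ and $\tau\in\mathbb{S}$.
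\end{assm}

\begin{assm}[Second Moments]\label{a5}
There is $H>0$ such that $\nn{g_\tau}^2\le2H(|\tau-\tau_0|\vee n^{-1})$ for all $\tau\in\mathbb{S}$.
\end{assm}

\begin{assm}[Sample Size]\label{a6}
\[
\theta:=\frac{18CX_{\max}^2}{(1-\mu)cX_{\min}\kappa^2}\,s\lambda|\delta_0|_1<1.
\]
\end{assm}

\begin{rem}
These three assumptions follow from their counterparts in LSS. Assumption \ref{a4} is theirs, with a single $C$ as in their proof, restricted to scales of at least $1/n$. In Assumption \ref{a5}, $H$ can be taken to be their bound on $h_n^2(\eta)$. Indeed, for $\eta=|\tau-\tau_0|\vee n^{-1}$, the quantity $2n\eta h_n^2(\eta)$ is the sum of $(X_i'\delta_0)^2$ over a window containing $I_\tau$. The third of the five inequalities in their Assumption 6 gives $2\theta(1+\mu)X_{\max}<(1-\mu)X_{\min}$, so that $\theta<1/2$. We do not need the other four.

LSS state their theorem with the radius $\eta_0=n^{-1}\vee K_1\sqrt{\lambda\cM(\alpha_0)}$. They prove it, in their Lemma 14, with a radius of the order of $\eta_*$, which is tacitly taken to be the smaller one. We have $\eta_*\le\eta_0$ as soon as $K_1^2\lambda\cM(\alpha_0)\le c^2$.
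\end{rem}

We can now state the main theorem.

\begin{thm}\label{thm3}
Let $\delta_0\neq0$, and let Assumptions \ref{a1}--\ref{a6} hold with $c_0=(2+\mu)/(1-\mu)$ and $\mathbb{S}$ as in \eqref{S}. Put $B=9X_{\max}^2\lambda^2s/\kappa^2$ and $C_5=cA^2/(36H)$. With probability at least
\[
1-(3M)^{1-A^2\mu^2/8}-2(3M)^{-C_5s/r_n},
\]
we have
\begin{equation}\label{main}
\Lh\vee c|\tauh-\tau_0|\le B\vee\frac cn
\end{equation}
and, for a constant $K_3$ that does not depend on $n$, $M$ or $s$,
\begin{equation}\label{four}
\begin{aligned}
\nn{\fh-f_0}&\le K_3\frac{\sigma}{\kappa}\Big(\frac{\log3M}{nr_n}s\Big)^{1/2},&\qquad
|\ah-\alpha_0|_1&\le K_3\frac{\sigma}{\kappa^2}\Big(\frac{\log3M}{nr_n}\Big)^{1/2}s,\\
|\tauh-\tau_0|&\le K_3\frac{\sigma^2}{\kappa^2}\frac{\log3M}{nr_n}s,&
\cM(\ah)&\le K_3\frac{\phi_{\max}}{\kappa^2}s.
\end{aligned}
\end{equation}
\end{thm}

The inequalities \eqref{four} are those of Theorem 3 of LSS. The factor $2$ in the probability replaces their $4m^*$, where $m^*$ is the number of rounds of chaining, and the exponent gains a factor $s$. The term $c/n$ reflects the spacing of the $Q_i$, which LSS set aside in their Remark 2. When $c/n\le B$, our value \eqref{K3} of $K_3$ is no larger than theirs.

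\section{Conclusions}\label{sec:concl}

We have obtained the oracle inequalities for the threshold Lasso, including the nearly $n^{-1}$ bound for $\tauh$, from one application of the restricted eigenvalue condition. Normality enters only through the bound $\mathbb{E}e^{xU_i}\le e^{x^2\sigma^2/2}$ in Lemma \ref{lem:line}. The theorems therefore hold unchanged for independent errors satisfying this bound for all real $x$. It would be of interest to find an equally direct argument for several change-points.

\appendix

\section{Discussions on Assumptions \ref{a2} and \ref{a3}}\label{app:disc}

Assumptions 2 and 3 are printed in LSS as
\begin{align}
\kappa|v_J|_2&\le\nn{\X(\tau)v}&&\text{if }\tau\in\mathbb{S},\ |J|\le s,\ |v_{J^c}|_1\le c_0|v_J|_1,\label{P2}\\
c\eta&<\nn{f_{(\alpha,\tau)}-f_0}^2&&\text{if }\cM(\alpha)\le s,\ |\tau-\tau_0|>\eta\ge\min_i|Q_i-\tau_0|,\label{P3}
\end{align}
where we read $\tau\in\mathbb{T}$. Their proof passes from \eqref{P2} to the inequality in our Assumption \ref{a2} through $\nn{\X(\tau)\D(\tau)v}\le X_{\max}\nn{\X(\tau)v}$, which can fail when $\X(\tau)v=0$. It also applies \eqref{P3} to $\ah$. We show that the printed conditions suffice with larger values of their parameters, but not with the printed values.

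\subsection{Sufficient Conditions}

\begin{lem}\label{lem:suff}
(i) If \eqref{P2} holds with $c_0X_{\max}/X_{\min}$ in place of $c_0$, then Assumption \ref{a2} holds with the same $\kappa$.
(ii) If \eqref{P3} holds with $\cM(\alpha_0)+k$ in place of $s$, for an integer $k\ge K_1^2\cM(\alpha_0)/\{(1-\mu)^2\lambda\}$, then Assumption \ref{a3} holds with the same $c$.
\end{lem}

The required $k$ is $o(n/\log M)$ when $\lambda\cM(\alpha_0)\to0$, so (ii) is still a condition on sparse vectors.

\begin{proof}[\textbf{Proof of Lemma \ref{lem:suff}}]
Part (i) holds because the weights lie in $[X_{\min},X_{\max}]$. For (ii) we use Maurey's sampling argument \citep{Pisier81}. Take $(\alpha,\tau)$ as in Assumption \ref{a3}, and put $v=\alpha-\alpha_0$ and $m=|\D(\tau)v|_1$. Then $m\le K_1^2\cM(\alpha_0)/(1-\mu)\le(1-\mu)\lambda k$. The vector $v$ is the mean of a random vector with values in $\{\pm me_j/\nn{\X^{(j)}(\tau)}\}$, where the $e_j$ are the unit vectors. Let $V$ be the average of $k$ independent copies. Since \eqref{P3} applies to $\alpha_0+V$, letting $\eta\uparrow|\tau-\tau_0|$ gives
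\[
c|\tau-\tau_0|\le\mathbb{E}\nn{f_{(\alpha_0+V,\tau)}-f_0}^2\le\nn{f_{(\alpha,\tau)}-f_0}^2+m^2/k\le L(\alpha,\tau).\qedhere
\]
\end{proof}

\subsection{Two Examples}

\begin{prop}\label{prop:ex}
Fix $\mu$, $A$ and $\sigma$. For every large $M$ there are two designs that satisfy, for all large odd $n$, the printed hypotheses of Theorem 3 of LSS, with $C_1,C_2,C_3,c,C,H$ independent of $n$ and $M$. For both, and for any $K_3$, the probability of \eqref{four} tends to zero as $n\to\infty$. The first design also satisfies Assumption \ref{a3}, and the second also satisfies Assumption \ref{a2}.
\end{prop}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:ex}}]
Let $\tau_0=1/2$, $\mathbb{T}=[1/4,3/4]$, $\mathcal{A}=[-2,2]^{2M}$, $s=2$ and $c_0=(2+\mu)/(1-\mu)$. Take a small $\varepsilon<1/(2c_0+2)$ depending only on $\mu$, and an integer $N\ge1/\varepsilon$. These stay fixed as $n\to\infty$, so $\lambda$ is of order $n^{-1/2}$. For $j=1,\ldots,N$, put
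\[
\rho_i^{(j)}=(-1)^{\lfloor i/2^j\rfloor},\qquad
\xi_i^{(j)}=\frac12\Big(\rho_i^{(j)}-\frac1N\sum_{k=1}^N\rho_i^{(k)}\Big).
\]
The $\xi^{(j)}$ are bounded by one, sum to zero and have period $2^{N+1}$. Over a period they are orthogonal to the indicators of odd and of even $i$, and $\sum_jb_j\xi^{(j)}$ has mean square $\{|b|_2^2-N^{-1}(\sum_jb_j)^2\}/4$.

Both designs below have $|X_i^{(j)}|\le3$, $|X_i'\delta_0|=1$ and, for large $n$, $1/2\le X_{\max}\le1$ and $X_{\min}\ge\varepsilon/3$. As $n$ is odd, $|I_\tau|\le2n|\tau-\tau_0|$. Hence Assumptions 1, 4 and 5 of LSS hold. Also $|I_\tau|\ge\frac23n|\tau-\tau_0|$ for the $\tau$ in \eqref{P3}. The Gram matrices $\X(\tau)'\X(\tau)/n$ converge to a matrix $\Psi$, uniformly on shrinking neighborhoods of $\tau_0$. By compactness, either form of the restricted eigenvalue condition holds, with $\kappa$ bounded away from zero in $n$, if its limiting cone contains no nonzero null vector of $\Psi$. Finally, since $\lambda\to0$, the five inequalities of their Assumption 6 hold for large $n$ if
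\[
1+\frac{3(1+\mu)X_{\max}}{(1-\mu)X_{\min}}\le\frac{3cX_{\max}^2s}{\kappa^2}.
\]
This is true for small $\varepsilon$, because $c$ will be an absolute constant and $\kappa\le2\varepsilon$.

\medskip\noindent\textbf{First design.} Let $\beta_0=0$, $\delta_0=(1,1,0,\ldots,0)'$ and
\[
X_i=\big(1\{i\text{ odd}\},\,1\{i\text{ even}\},\,\varepsilon(1+\xi_i^{(1)}),\ldots,\varepsilon(1+\xi_i^{(N)})\big)'.
\]
Then $X_i'u=0$ for $u=(1,1,-1/(N\varepsilon),\ldots,-1/(N\varepsilon))'$, and the null vectors of $\Psi$ are $(xu',yu')'$ with $x,y\in\mathbb{R}$. Since $|u|_\infty=1$ and $|u|_1>2+2c_0$, condition \eqref{P2} holds. The third column shows that $\kappa\le2\varepsilon$.

Translate $I_\tau$ across $\tau_0$ by the least multiple of $2^{N+1}$ that exceeds $n/4$. At an index and its translate, $f_{(\alpha,\tau)}$ has equal values, while the values of $f_0$ differ by one. Thus $\nn{f_{(\alpha,\tau)}-f_0}^2\ge|I_\tau|/(2n)$ for \emph{every} $\alpha$. This gives \eqref{P3} and Assumption \ref{a3} with $c=1/3$.

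Suppose $|\ah-\alpha_0|_1<1$. Then $\ah=(\widehat\beta',\widehat\delta')'$ is interior to $\mathcal{A}$ and the first two entries of $\widehat\delta$ are positive. Replacing $\widehat\delta$ by $\widehat\delta-xu$, for small $x>0$, preserves the fit and changes the penalty by at most $\lambda x\sqrt{\tauh}\,\{\sqrt{5/4}-\sqrt2+o(1)\}<0$. So for large $n$ we have $|\ah-\alpha_0|_1\ge1$, whatever the noise.

\medskip\noindent\textbf{Second design.} Let $z_i$ equal $0$, $1$ and $1+\varepsilon$ for $Q_i$ in $(0,\frac12)$, $[\frac12,\frac34)$ and $[\frac34,1]$, respectively. Let $\beta_0=-\delta_0=(1,0,\ldots,0)'$ and
\[
X_i=\big(1,\,z_i+\xi_i^{(1)},\ldots,z_i+\xi_i^{(N)}\big)'.
\]
Now $X_i'u=z_i$ for $u=(0,1/N,\ldots,1/N)'$. The null space of $\Psi$ is spanned by $(0',u')'$, which has $N$ equal nonzero entries and vanishes on $J_0$. So both \eqref{P2} and Assumption \ref{a2} hold. The vector $v=\alpha_0-(u',0')'$ lies in both cones and has $\nn{\X(\tau_0)v}\le\varepsilon$, so $\kappa\le\varepsilon$.

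To check \eqref{P3}, let $\alpha=(\beta',\delta')'$ with $\cM(\alpha)\le2$. Put $a=\beta+\delta$ if $\tau>\tau_0$, and $a=\beta-\beta_0$ otherwise. The entries of $f_{(\alpha,\tau)}-f_0$ are $X_i'a$ on one half of the sample and $X_i'a\pm1$ on $I_\tau$. If $|a|_1\le1/6$, then $I_\tau$ contributes at least $|I_\tau|/(4n)$ to the squared norm. If $|a|_1>1/6$, write $a=(a_0,b')'$. Since $\cM(a)\le3$ and $N\ge6$, the mean square of $X_i'a$ over a period on which $z_i=z$ is at least $(a_0+z\sum_jb_j)^2+|b|_2^2/8$. This exceeds a positive absolute constant. Hence \eqref{P3} holds with an absolute $c$.

However, $\alpha_1=(u',\varepsilon u')'/(1+\varepsilon)$ satisfies $f_{(\alpha_1,3/4)}=f_0$ and $|\alpha_1|_1=1$. The criterion \eqref{lasso} at $(\alpha_1,3/4)$ is therefore at most $\nn{U}^2+\lambda$. On the event \eqref{four}, we have $|\ah-\alpha_0|_1=O(n^{-1/2})$ and $|I_{\tauh}|=O(1)$, so that $\ip{U}{\fh-f_0}=O_p(1/n)$. On that event the criterion at $(\ah,\tauh)$ is at least $\nn{U}^2+\{1+2^{-1/2}-o_p(1)\}\lambda$. Since $(\ah,\tauh)$ is a minimizer, the probability of \eqref{four} tends to zero.
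\end{proof}

\section{Proofs for Section \ref{sec:cons}}\label{app:cons}

We control all noise terms with the following standard inequality.

\begin{lem}[Line Crossing]\label{lem:line}
Fix $w\in\mathbb{R}^n$ and an ordering of its coordinates, and let $w^{[k]}$ be $w$ with all but the first $k$ coordinates set to zero. For $p,q>0$,
\[
\mathbb{P}\big\{2\ip{U}{w^{[k]}}>p\nn{w^{[k]}}^2+q\text{ for some }k\big\}\le\exp\Big(-\frac{npq}{2\sigma^2}\Big).
\]
\end{lem}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:line}}]
The factors $\exp\{pw_iU_i/\sigma^2-p^2w_i^2/(2\sigma^2)\}$ are independent with mean one. The event says that one of their partial products exceeds $x=\exp\{npq/(2\sigma^2)\}$. By the inequality of \citet{Ville39}, a nonnegative supermartingale started at one ever exceeds $x$ with probability at most $1/x$.
\end{proof}

From now on let $v=\ah-\alpha_0$, so that $\fh-f_0=\X(\tauh)v+g_{\tauh}$. Define the event
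\[
\mathbb{A}=\big\{2|\ip{U}{\X^{(j)}(\tau)}|\le\mu\lambda\nn{\X^{(j)}(\tau)}\text{ for all }j\le2M,\ \tau\in\mathbb{T}\big\}.
\]

\begin{lem}[Basic Inequality]\label{lem:basic}
We have $\mathbb{P}(\mathbb{A})\ge1-(3M)^{1-A^2\mu^2/8}$. On $\mathbb{A}$,
\begin{equation}\label{basic}
\Lh\le2\lambda|\Dh v_{J_0}|_1+\Delta,
\end{equation}
where
\[
\Delta=2\ip{U}{g_{\tauh}}+\lambda\sum_{j=1}^M|\delta_0^{(j)}|\big(\nn{X^{(j)}(\tau_0)}-\nn{X^{(j)}(\tauh)}\big).
\]
\end{lem}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:basic}}]
For each $j\le M$, apply Lemma \ref{lem:line} to $w=\pm X^{(j)}$ with $q=\mu\lambda\nn{X^{(j)}(t_0)}/2$ and $p=q/\nn{X^{(j)}}^2$. The line stays at or below $2q$, and $pq\ge\mu^2\lambda^2r_n/4$. Both $X^{(j)}$ and $X^{(j)}(\tau)$ are truncations of $X^{(j)}$ with norm at least $\nn{X^{(j)}(t_0)}$. Hence $\mathbb{P}(\mathbb{A}^c)\le2M(3M)^{-A^2\mu^2/8}$ by \eqref{lambda}.

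Comparing the criterion \eqref{lasso} at $(\ah,\tauh)$ and at $(\alpha_0,\tau_0)$ gives
\[
\nn{\fh-f_0}^2\le2\ip{U}{\X(\tauh)v}+\lambda\big(|\Dh\alpha_0|_1-|\Dh\ah|_1\big)+\Delta.
\]
On $\mathbb{A}$, the first term on the right is at most $\mu\lambda|\Dh v|_1$. By the triangle inequality, $|\Dh\alpha_0|_1-|\Dh\ah|_1\le2|\Dh v_{J_0}|_1-|\Dh v|_1$. This proves \eqref{basic}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm1}}]
Since $g_{\tauh}=\sum_j\delta_0^{(j)}\{X^{(j)}(\tauh)-X^{(j)}(\tau_0)\}$, on $\mathbb{A}$ we have $\Delta\le(2\mu+1)\lambda C_2|\delta_0|_1$. Also $|\delta_0|_1\le C_1\cM(\alpha_0)$ and $|\Dh v_{J_0}|_1\le2C_1C_2\cM(\alpha_0)$. So \eqref{basic} gives \eqref{slow} on $\mathbb{A}$.
\end{proof}

\section{Proofs for Section \ref{sec:case1}}\label{app:case1}

The next lemma holds for any $\delta_0$. The argument is that of \citet{BRT09}.

\begin{lem}[Sparsity]\label{lem:sparse}
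On $\mathbb{A}$, $\cM(\ah)\le4\phi_{\max}\Lh/\{(1-\mu)\lambda X_{\min}\}^2$.
\end{lem}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:sparse}}]
For $j\in J(\ah)$, moving $\ah^{(j)}$ toward zero cannot lower the criterion. Therefore $2|\ip{\X^{(j)}(\tauh)}{\mathbf{y}-\fh}|\ge\lambda\nn{\X^{(j)}(\tauh)}$. On $\mathbb{A}$, it follows that $2|\ip{\X^{(j)}(\tauh)}{\fh-f_0}|\ge(1-\mu)\lambda X_{\min}$. The squares of the left sides sum to at most $4\phi_{\max}\nn{\fh-f_0}^2\le4\phi_{\max}\Lh$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm2}}]
Here $g_{\tauh}=0$ and $\Delta=0$. On $\mathbb{A}$, \eqref{basic} gives $(1-\mu)|\Dh v|_1\le2|\Dh v_{J_0}|_1$, so Assumption \ref{a2} applies to $v$. Thus
\[
\Lh^2\le4\lambda^2s|\Dh v_{J_0}|_2^2\le4\lambda^2sX_{\max}^2\kappa^{-2}\Lh .
\]
This is the first bound, and Lemma \ref{lem:sparse} gives the second.
\end{proof}

\section{Proofs for Section \ref{sec:case2}}\label{app:case2}

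\begin{proof}[\textbf{Proof of Theorem \ref{thm3}}]
On each side of $\tau_0$, the vectors $g_\tau$ are truncations of one fixed vector, with the coordinates ordered away from $\tau_0$. Two applications of Lemma \ref{lem:line} show that
\begin{equation}\label{line}
2\ip{U}{g_\tau}\le\frac{c}{18H}\nn{g_\tau}^2+\lambda^2s\qquad\text{for all }\tau\in\mathbb{T},
\end{equation}
except with probability at most $2(3M)^{-C_5s/r_n}$. We work on the intersection of this event with $\mathbb{A}$.

Let $d=|\tauh-\tau_0|\vee n^{-1}$. By \eqref{slow} and Assumption \ref{a3}, $cd\le\Lh\vee(c/n)\le c\eta_*$. Hence $\tauh\in\mathbb{S}$, and \eqref{main} will follow if $\Lh\le B\vee(c/n)$. Suppose that this fails. Then
\[
B<\Lh\qquad\text{and}\qquad cd\le\Lh .
\]

We first absorb $\Delta$. Testing Assumption \ref{a2} on a unit vector supported in $J_0$ gives $\kappa\le X_{\max}$. So $\lambda^2s\le B/9$, and Assumption \ref{a6} gives $C\lambda|\delta_0|_1\le cX_{\min}/18$. By Assumption \ref{a4}, the squares of $\nn{X^{(j)}(\tau_0)}$ and $\nn{X^{(j)}(\tauh)}$ differ by at most $Cd$, so the norms themselves differ by at most $Cd/(2X_{\min})$. With \eqref{line} and Assumption \ref{a5}, this yields
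\[
\Delta\le\frac{cd}{9}+\frac B9+\frac{cd}{36}\le\frac{\Lh}{3}.
\]
Now \eqref{basic} gives $\Lh\le3\lambda|\Dh v_{J_0}|_1$. In particular $(1-\mu)|\Dh v|_1\le3|\Dh v_{J_0}|_1$, so Assumption \ref{a2} applies to $v$, and
\begin{equation}\label{re}
\Lh^2\le9\lambda^2s|\Dh v_{J_0}|_2^2\le B\nn{\X(\tauh)v}^2 .
\end{equation}

It remains to compare $\nn{\X(\tauh)v}^2$ with $R:=\nn{\fh-f_0}^2=\nn{\X(\tauh)v+g_{\tauh}}^2$. Assumption \ref{a4} and the Cauchy--Schwarz inequality give $n^{-1}\sum_{i\in I_{\tauh}}|X_i^{(j)}X_i^{(k)}|\le Cd$ for all $j$ and $k$. Hence
\[
\nn{\X(\tauh)v}^2\le R+2|\ip{\X(\tauh)v}{g_{\tauh}}|\le R+2Cd\,|\delta_0|_1|v|_1 .
\]
Here $d\le\Lh/c$, and $|v|_1\le(\Lh-R)/\{(1-\mu)\lambda X_{\min}\}$ by the definition of $\Lh$. Substituting in \eqref{re}, we obtain
\[
\Lh^2\le BR+\theta\Lh(\Lh-R)\le(B\vee\theta\Lh)\,\Lh<\Lh^2 .
\]
This contradiction proves \eqref{main}.

Finally, write $B\vee(c/n)=\omega B$. We have $\omega=1$ when $c/n\le B$, and always $\omega\le1\vee c/(9A^2\sigma^2)$, since $nB\ge9n\lambda^2\ge9A^2\sigma^2$. By \eqref{main}, \eqref{lambda}, the definition of $\Lh$ and Lemma \ref{lem:sparse}, the inequalities \eqref{four} hold with
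\begin{equation}\label{K3}
K_3=\omega\max\Big\{3AC_2,\ \frac{9AC_2^2}{(1-\mu)C_3},\ \frac{9A^2C_2^2}{c},\ \frac{36C_2^2}{(1-\mu)^2C_3^2}\Big\},
\end{equation}
and hence also with $\omega$ replaced by its constant upper bound.
\end{proof}

\end{document}
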